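\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,lmodern,microtype}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sn}[1]{\|#1\|_*}
\newcommand{\Pre}{\mathrm{Pre}}
\newcommand{\Post}{\mathrm{Post}}
\newcommand{\cC}{\mathcal{C}}

\title{Pseudorandom Generators for Branching Programs, in any Basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

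\begin{document}
\maketitle

\begin{abstract}
Forbes and Kelley~\cite{fk18} showed that a pseudorandom generator (PRG) for read-once branching programs does not need to know the order in which its output is read. Their generator, like the earlier ones, still relies on the program reading individual \emph{coordinates}. If the program may first apply an unknown invertible linear map over $\F_2$, then to our knowledge no explicit PRG with seed length $o(n)$ was known, even for constant width.

We give such a generator. For oblivious programs of length $T$ and width $w$ that make arbitrary parity queries, it has error $\eps$ and seed length $O(T/\log(T/S))$, where $S=\log(nw/\eps)$. No read-once assumption is needed. In particular, seed length $O(n/\log n)$ fools read-once programs of width $2^{n^{0.99}}$ in any basis. The same seed length fools the adaptive, strongly read-once linear branching programs of Gryaznov, Pudl\'ak, and Talebanfard~\cite{gpt22}.

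The generator adds several small-bias distributions to one low-dimensional subspace, which the analysis reuses for every segment of the program. For read-once programs, a second argument based on degree lowering shows that the XOR of just \emph{two} copies of a standard small-bias generator achieves seed length $O(n/\sqrt{\log n})$.
\end{abstract}

\section{Introduction}

A pseudorandom generator for a class of tests is a map $G:\bits^\ell\to\bits^n$ whose output, on a uniform seed, changes the acceptance probability of each test by at most $\eps$. We then say that $G$ \emph{$\eps$-fools} the class. For space-bounded computation the standard tests are read-once branching programs (roBPs), and Nisan~\cite{n92} fooled roBPs of polynomial width with seed length $O(\log^2 n)$. A recent preprint~\cite{oai26} announces that $\mathsf{L}=\mathsf{BPL}$. We are not aware of any resulting improvement to Nisan's generator.

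One way to understand such generators is to ask how much they must know about the test. Nisan's generator must know the order in which its output is read. Bogdanov, Papakonstantinou, and Wan~\cite{bpw11} removed this assumption, with seed length $(1-\Omega(1))n$. After a sequence of works (e.g., \cite{imz12,rsv13,hlv17,chrt17}), Forbes and Kelley~\cite{fk18} reached seed length $O(\log^3 n)$ for polynomial width and unknown order.

A change of order is a very special change of basis. Say that $g$ is an \emph{unknown-basis roBP} if $g(x)=f(Ax)$, where $f$ is a roBP and $A$ is an invertible matrix over $\F_2$. A random generator with seed length $O(\log n)$ fools all such functions of polynomial width, since each has a description of polynomial size. The known explicit constructions do not appear to apply. They fix some coordinates and leave the others random, or they recycle randomness between intervals of coordinates. A generic matrix $A$ destroys both kinds of structure.

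Programs with parity queries have been studied in their own right, in part because of their connection to resolution over parities. A \emph{linear branching program} is a directed acyclic graph with one source and with sinks labeled $0$ or $1$. Each other node $v$ carries a query $q_v\in\F_2^n$ and has two outgoing edges, one for each value of $\ip{q_v}{x}$. Its \emph{size} is the number of nodes. It is \emph{oblivious}, of length $T$ and width $w$, if it has $T+1$ layers of at most $w$ nodes, edges go from each layer to the next, and all nodes in a layer make the same query. For a node $v$, let $\Pre_v$ be the span of the queries that precede $v$ on some path from the source. Let $\Post_v$ be the span of the queries at nodes reachable from $v$, including $v$ itself. Following~\cite{gpt22}, the program is \emph{strongly read-once} if $\Pre_v\cap\Post_v=\{0\}$ for every $v$. Unknown-basis roBPs are both oblivious and strongly read-once.

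Strong average-case lower bounds are known for strongly read-once programs~\cite{gpt22,cl23,lz26}, but much less is known about pseudorandomness. Chattopadhyay and Liao~\cite{cl23} began that study with a hitting set generator for regular programs of constant width. The recent generator for $\mathsf{AC}^0[2]$ of~\cite{chlltv26} handles parity queries, but that class does not contain counting modulo $3$, which has width $3$. For programs that query only coordinates but may repeat them, seed length $(1-\Omega(1))n$ was obtained for linear length in~\cite{bpw12}. Gurjar and Volk~\cite{gv17} obtained $O(n/\log\log n)$ for oblivious programs of linear length and polynomial width, when the sequence of queries is known in advance.

\section{Our Work}

Throughout, $n\ge2$, $0<\eps\le1/2$, and logarithms are base two. \emph{Explicit} means computable in time polynomial in $n$ and the seed length. Our main result allows the queries to be unknown, dense, and linearly dependent.

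\begin{theorem}\label{main1}
Let $S=\log(nw/\eps)$ and suppose $T\ge4S$. There is an explicit generator with seed length
\[
O\!\left(\frac{T}{\log(T/S)}\right)
\]
that $\eps$-fools every oblivious linear branching program on $n$ bits of length $T$ and width $w$.
\end{theorem}

When $w$ and $1/\eps$ are at most $2^{n^{0.99}}$, the seed length is $o(n)$ for every $T=o(n\log n)$. For linear length it is $O(n/\log n)$. This improves the linear-length bound of~\cite{gv17} while removing both of its restrictions on the queries. Taking $T=n$ gives the result in our title.

\begin{corollary*}
There is an explicit generator with seed length $O(n/\log n)$ that fools unknown-basis roBPs of width $2^{n^{0.99}}$ with error $2^{-n^{0.99}}$.
\end{corollary*}

For read-once programs we can also allow the queries to be adaptive.

\begin{theorem}\label{main2}
Let $S=\log(ns/\eps)$ and suppose $n\ge4S$. There is an explicit generator with seed length $O(n/\log(n/S))$ that $\eps$-fools every strongly read-once linear branching program of size $s$.
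\end{theorem}

The same construction has optimal seed length for a natural communication model. In a \emph{$k$-round linear protocol of rank $m$}, each round proceeds as follows. The transcript so far determines at most $m$ parity queries to $x$. An arbitrary function of the answers and of the transcript is then appended to the transcript, and the answers are forgotten. The final transcript determines the output.

\begin{theorem}\label{main3}
There is an explicit generator with seed length
\[
O\big(m+k\log n+2^k(c+\log(1/\eps))\big)
\]
that $\eps$-fools every $k$-round linear protocol of rank $m$ with transcripts of $c$ bits.
\end{theorem}

Seed length $m$ is necessary when $m\le n$ and $\eps<1/2$. Indeed, a one-round protocol can test whether the first $m$ bits form a prefix of some output of the generator. So Theorem~\ref{main3} is optimal up to a constant factor whenever its first term dominates.

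These results have clear limits. They do not improve on Nisan's generator, and for an unknown \emph{order} the seed length of~\cite{fk18} is far shorter than ours. We do not obtain polylogarithmic seed length, or even polynomial stretch, for an unknown basis. For Theorem~\ref{main1} there is a reason to expect difficulty. A generator with seed length $N-1$ yields an explicit function on $N$ bits that the fooled programs cannot compute. Seed length $o(T/\log T)$ would therefore give a length lower bound of $\omega(N\log N)$ for oblivious programs with parity queries, and we know of no such bound.

\subsection{Our Techniques}

Cut an oblivious program into $k$ segments and fix the states at the cuts. What remains is a product of $k$ functions, each depending on at most $m=\lceil T/k\rceil$ linear forms. One such function is fooled by a random subspace $V$ of dimension slightly more than $m$. The obvious way to fool the product uses dimension about $km$, which saves nothing.

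Our starting point is Viola's theorem~\cite{v09}, which builds on~\cite{bv10,l09}, that the sum of $k$ small-bias distributions fools polynomials of degree $k$. Each summand supplies one application of Cauchy--Schwarz, and the resulting derivative lowers the degree. In our setting a derivative simplifies the test only if its direction leaves some factor unchanged. A small-bias vector almost never does this.

The subspace $V$ repairs the direction. Given a small-bias vector $D$ and one factor, we add to $D$ a vector of $V$ that cancels the effect of $D$ on that factor. The generator is invariant under translation by $V$, so this change is made only in the analysis and costs no randomness. Hence the \emph{same} subspace serves all $k$ factors, and we pay for $m$ once. Each step takes a square root of the error, which limits $k$ to about $\log n$, as in the multiparty lower bounds of Babai, Nisan, and Szegedy~\cite{bns92}.

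\subsection{The Read-Once Case}

It is natural to ask how many summands are needed. Reingold and Vadhan asked whether the sum of two small-bias distributions fools small-space computation (see~\cite{mz09,lv17}, which also prove limitations of such sums). We show that for read-once programs, two copies of the powering generator of~\cite{aghp92} already achieve sublinear seed length, in every basis.

\begin{theorem}\label{main4}
Let $S=\log(ns/\eps)$ and suppose $n\ge2^{24}S$. The XOR of two independent copies of the powering generator, with total seed length $O\big(n/\sqrt{\log(n/S)}\big)$, $\eps$-fools every strongly read-once linear branching program of size $s$.
\end{theorem}

The proof adapts the degree-lowering method and the dual--difference interchange of Peluse~\cite{p19} and Peluse and Prendiville~\cite{pp19}. The underlying statement, Lemma~\ref{mainlem2}, says that a code of low rate, shifted by a small-bias vector, is equidistributed in product sets. Without the shift, this is the question of local leakage resilience of linear secret sharing~\cite{bdir18}. Over prime fields it has recently been studied using Gowers norms~\cite{ng26}, and resolved for Shamir's scheme at every constant rate~\cite{shamir26}. Over $\F_2$ some shift is necessary, because a dual codeword is a product test that detects the code.

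\section{Preliminaries}

We write $U$ for the uniform distribution on $\F_2^n$, and use the name of a subspace for the uniform distribution on it. The summands in a sum of distributions are independent.

\begin{definition}
A \emph{$(k,m)$-product} is a function
\[
F(x)=\prod_{i=1}^k f_i(L_ix),
\]
where $L_i:\F_2^n\to H_i=\F_2^{m_i}$ is a surjective linear map, $0\le m_i\le m$, and $f_i:H_i\to[-1,1]$. It is \emph{read-once} if the joint map $(L_1,\ldots,L_k)$ is surjective, that is, if the row spaces of the $L_i$ are linearly independent.
\end{definition}

All of our models reduce to products.

\begin{proposition}\label{decomp}
Let $k\ge1$.
\begin{enumerate}
\item An oblivious linear branching program of length $T$ and width $w$ computes a sum of at most $w^k$ functions, each a $(k,\lceil T/k\rceil)$-product.
\item A $k$-round linear protocol of rank $m$ with $c$-bit transcripts computes a sum of at most $2^c$ functions, each a $(k,m)$-product.
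\item A strongly read-once linear branching program of size $s$ computes a sum of at most $(3s)^k$ functions, each a read-once $(k,\lfloor n/k\rfloor+1)$-product.
\end{enumerate}
\end{proposition}

\begin{proof}
For the first item, cut the program into $k$ segments of length at most $\lceil T/k\rceil$. Sum over the nodes at the ends of the segments, requiring the last one to accept. The $i$-th factor indicates that the $i$-th segment leads from one chosen node to the next. For the second item, sum over accepting transcripts. The $i$-th factor indicates that round $i$ appends the prescribed message.

For the third item, put $m=\lfloor n/k\rfloor+1$. Define the \emph{level} of a node $v$ to be $\lfloor\dim(\Pre_v)/m\rfloor$, which lies in $\{0,\ldots,k-1\}$. Levels do not decrease along edges. The non-sink nodes of a computation path therefore form at most $k$ consecutive runs, one for each level that occurs. Let $u_i$ and $v_i$ be the first and last nodes of the $i$-th run, and let $b_i$ be the answer at $v_i$. Call the sequence of triples $(u_i,v_i,b_i)$ the \emph{trace}. The node $u_1$ is the source and $(v_i,b_i)$ determines $u_{i+1}$, so there are at most $(2s+1)^k\le(3s)^k$ traces. The trace also determines the output.

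Fix a trace that occurs. An input has this trace exactly when, for every $i$, the computation started at $u_i$ reaches $v_i$ and receives answer $b_i$ there. The $i$-th condition depends only on the forms in $W_i=W_i^-+\mathrm{span}(q_{v_i})$, where $W_i^-$ is spanned by the queries that precede $v_i$ on paths from $u_i$ to $v_i$.

Both $W_i^-$ and $\Pre_{u_i}$ lie in $\Pre_{v_i}$. They intersect trivially, because $W_i^-\subseteq\Post_{u_i}$. As $u_i$ and $v_i$ have the same level,
\[
\dim W_i^-\le\dim\Pre_{v_i}-\dim\Pre_{u_i}\le m-1,
\]
and so $\dim W_i\le m$. Finally, $W_1+\cdots+W_{i-1}\subseteq\Pre_{u_i}$ and $W_i\subseteq\Post_{u_i}$, so the spaces $W_i$ are independent. Pad with constant factors if there are fewer than $k$ runs, and sum over accepting traces.
\end{proof}

\subsection{Fourier Analysis}

Let $H=\F_2^r$ and $\chi_\alpha(y)=(-1)^{\ip{\alpha}{y}}$. For $g:H\to\R$ let $\widehat g(\alpha)=\E_yg(y)\chi_\alpha(y)$. Parseval's identity states that $\sum_\alpha\widehat g(\alpha)^2=\E_yg(y)^2$. We write
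\[
\sn{g}=\max_{\alpha\ne0}|\widehat g(\alpha)|
\]
for the largest nontrivial Fourier coefficient.

The rest of this subsection is needed only for Theorem~\ref{main4}. Put $\Delta_zg(y)=g(y)g(y+z)$. For $h\in H^t$, put
\[
\Delta_hg(y)=\Delta_{h_1}\cdots\Delta_{h_t}g(y)=\prod_{a\in\bits^t}g(y+a\cdot h),
\qquad a\cdot h=\sum_ia_ih_i .
\]
Let $A_t(g)=\E_{y\in H,\,h\in H^t}\Delta_hg(y)$. This is the $2^t$-th power of the Gowers $U^t$ norm~\cite{g01}. Since $A_1(g)=\widehat g(0)^2$ and $A_2(g)=\sum_\alpha\widehat g(\alpha)^4$, we have for all $t\ge0$ that
\[
A_{t+1}(g)=\E_{h\in H^t}\widehat{\Delta_hg}(0)^2,
\qquad
A_{t+2}(g)=\E_{h\in H^t}\sum_\alpha\widehat{\Delta_hg}(\alpha)^4 .
\]
If $|g|\le1$, separating the term $\alpha=0$ and applying Parseval gives
\begin{equation}\label{eq:gowers}
A_{t+2}(g)\le A_{t+1}(g)+\E_{h\in H^t}\sn{\Delta_hg}.
\end{equation}

We also use the standard box inequality, which follows from one application of Cauchy--Schwarz in each variable~\cite{bns92,g01}. Let $v_1,\ldots,v_k$ be independent random variables with finite ranges, and let $\Psi$ be a real function of $v=(v_1,\ldots,v_k)$. For each $i$, let $u_i(v)\in[-1,1]$ be a function that does not depend on $v_i$. Then
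\begin{equation}\label{eq:box}
\Big|\E_v\Psi(v)\prod_{i=1}^ku_i(v)\Big|^{2^k}
\le\E_{v^0,v^1}\prod_{a\in\bits^k}\Psi(v_1^{a_1},\ldots,v_k^{a_k}),
\end{equation}
where $v^0$ and $v^1$ are independent copies of $v$.

\subsection{Pseudorandom Primitives}

We need two properties, and the constructions below guarantee both regardless of the basis.

\begin{definition}
A distribution $D$ on $\F_2^n$ is \emph{$\delta$-biased}~\cite{nn93} if $|\E\chi_\alpha(D)|\le\delta$ for all $\alpha\ne0$. A subspace $V\subseteq\F_2^n$ \emph{covers} a surjective linear map $L:\F_2^n\to H$ if $L(V)=H$.
\end{definition}

Both are supplied by the \emph{powering generator} of~\cite{aghp92}. Identify $\F_{2^d}$ linearly with $\F_2^d$. For $\lambda,u\in\F_{2^d}$ let
\[
P_d(\lambda,u)=\big(\ip{1}{u},\ip{\lambda}{u},\ldots,\ip{\lambda^{n-1}}{u}\big).
\]
We write $P_d$ for its output on a uniform seed of $2d$ bits. It is explicit, since the field can be constructed deterministically in time polynomial in $d$~\cite{s90}. For fixed $\lambda$ the map is linear in $u$, so its output is uniform on a subspace $V_\lambda$.

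\begin{proposition}\label{powering}
The distribution $P_d$ is $(n/2^d)$-biased. Moreover, for every surjective linear map $L:\F_2^n\to\F_2^r$, the probability over $\lambda$ that $V_\lambda$ fails to cover $L$ is at most $n2^{r-d}$.
\end{proposition}

\begin{proof}
For $\alpha\ne0$, the polynomial $p_\alpha(z)=\sum_{i=1}^n\alpha_iz^{i-1}$ is nonzero, and $\ip{\alpha}{P_d(\lambda,u)}=\ip{p_\alpha(\lambda)}{u}$. Thus $\alpha\perp V_\lambda$ exactly when $p_\alpha(\lambda)=0$, which has probability at most $n/2^d$. For all other $\lambda$, the character $\chi_\alpha$ has mean zero on $V_\lambda$. This proves the bias bound. If $V_\lambda$ does not cover $L$, then some nonzero vector in the row space of $L$ is orthogonal to $V_\lambda$. A union bound over the row space finishes the proof.
\end{proof}

\section{The Generator}\label{sec:gen}

We give two constructions. The first is a subspace plus $k$ small-bias distributions. Its error bound does not depend on $n$, on $m$, or on the linear relations among the maps $L_i$.

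\begin{lemma}\label{mainlem1}
Let $F=\prod_{i=1}^kf_i\circ L_i$ be a $(k,m)$-product, and let $V$ be a subspace that covers each $L_i$. Let $0<\beta\le1$, and for $1\le j\le k$ let $D_j$ be $\delta_j$-biased, where $\delta_j=\beta^{2^{k-j}}$. Then
\[
\big|\E F(V+D_1+\cdots+D_k)-\E F(U)\big|\le8\beta .
\]
\end{lemma}

\begin{corollary}\label{cor1}
There is an explicit generator with seed length $O(m+k\log n+2^k\log(1/\eps))$ that $\eps$-fools every $(k,m)$-product.
\end{corollary}

\begin{proof}
Set $\beta=\eps/16$, $d=m+\lceil\log(4kn/\eps)\rceil$, and $d_j=\lceil\log(n/\delta_j)\rceil$. The generator is
\[
G=P_d+P_{d_1}+\cdots+P_{d_k}.
\]
Fix a product $F$, and condition on the value of $\lambda$ in the first summand. By Proposition~\ref{powering}, $V_\lambda$ covers every $L_i$ except with probability $\eps/4$. When it does, Lemma~\ref{mainlem1} bounds the error by $\eps/2$. Otherwise the error is at most $2$. The total error is therefore at most $\eps$. The seed length is $2d+2\sum_jd_j$, and $\sum_j\log(1/\delta_j)\le2^k\log(1/\beta)$.
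\end{proof}

\begin{proof}[Proofs of Theorems~\ref{main1}, \ref{main2}, and~\ref{main3}]
Theorem~\ref{main3} follows from Proposition~\ref{decomp} and Corollary~\ref{cor1} with error $\eps/2^c$.

For Theorem~\ref{main1}, take $k=\lfloor\frac12\log(T/S)\rfloor\ge1$, and apply Corollary~\ref{cor1} with $m=\lceil T/k\rceil$ and error $\eps/w^k$. The seed length is $O(T/k+k2^kS)$. Since $4^kS\le T$, the second term is at most $kT/2^k=O(T/k)$.

Theorem~\ref{main2} is the same calculation with $n$ in place of $T$, with $m=\lfloor n/k\rfloor+1$, and with error $\eps/(3s)^k$.
\end{proof}

The second construction uses only one small-bias summand. In exchange, the product must be read-once and the subspace must cover pairs of maps.

\begin{lemma}\label{mainlem2}
Let $k\ge2$, and let $F=\prod_{i=1}^kf_i\circ L_i$ be a read-once $(k,m)$-product. Let $V$ be a subspace that covers $(L_i,L_j)$ for all $i\ne j$, and let $D$ be $\delta$-biased. Then
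\[
\big|\E F(V+D)-\E F(U)\big|\le4\delta^{2^{-3k^2}} .
\]
\end{lemma}

\begin{corollary}\label{cor2}
Let $k\ge2$ and $d=2m+\lceil\log(k^2n)+2^{3k^2}\log(8/\eps)\rceil$. The sum of two independent copies of $P_d$ $\eps$-fools every read-once $(k,m)$-product.
\end{corollary}

\begin{proof}
The subspace of the first copy fails to cover some pair with probability at most $k^2n2^{2m-d}\le\eps/4$. The second copy has bias at most $(\eps/8)^{2^{3k^2}}$. Apply Lemma~\ref{mainlem2} and conclude as in Corollary~\ref{cor1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main4}]
Take $k=\lfloor\sqrt{\log(n/S)/6}\rfloor\ge2$. Use Proposition~\ref{decomp} and Corollary~\ref{cor2} with $m=\lfloor n/k\rfloor+1$ and error $\eps/(3s)^k$. The seed length is $4d=O(n/k+k2^{3k^2}S)$. Since $2^{6k^2}S\le n$, this is $O(n/k)$.
\end{proof}

\section{Proof Strategy}

Both proofs add one factor at a time. Write the test as $F(x)f(Lx)$, where $F$ is the product of the earlier factors. Since $V$ covers $L$, there is a linear map $\sigma$ from the range of $L$ into $V$ with $L\sigma=\mathrm{id}$. Any distribution $Y$ that has $V$ as a summand is invariant under translation by $V$. This has two consequences: $LY$ is exactly uniform, and
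\begin{equation}\label{eq:key}
Y+D\quad\text{has the same distribution as}\quad Y+(D+\sigma LD).
\end{equation}
The vector $D+\sigma LD$ lies in $\ker L$, so the last factor does not see it. In the proof of Lemma~\ref{mainlem1} this lets us remove $f$ by Cauchy--Schwarz. What remains is a combination of products of two shifts of $F$, and these are covered by the induction hypothesis.

For Lemma~\ref{mainlem2} there is no fresh $D$ for each factor. We instead study the \emph{dual function} $g(y)=\E[F(X)\mid LX=y]$, where $X=V+D$, and show that it is nearly constant. The induction hypothesis says that each nontrivial Fourier coefficient of $g$ is small. This is not enough by itself, since there may be very many of them. We show that all derivatives of $g$ have small nontrivial coefficients as well, on average, which bounds the Gowers norm of the non-constant part of $g$. For dual functions, that Gowers norm controls the variance.

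\section{Proof of Lemma~\ref{mainlem1}}

Fix $L_1,\ldots,L_k$ and $V$, and let $Y_j=V+D_1+\cdots+D_j$. Let $\mathcal F_j$ be the class of all functions $\prod_{i\le j}f_i(L_ix)$ with $f_i:H_i\to[-1,1]$, and let
\[
\eps_j=\sup_{F\in\mathcal F_j}|\E F(Y_j)-\E F(U)| .
\]
The class $\mathcal F_0$ contains only the constant $1$, so $\eps_0=0$. Each $\mathcal F_j$ is closed under shifts of the input and under pointwise multiplication.

\begin{lemma}\label{step1}
For $1\le j\le k$ we have $\eps_j^2\le4\eps_{j-1}+\delta_j^2$.
\end{lemma}

\begin{proof}
Write $L=L_j$, $K=\ker L$, $Y=Y_{j-1}$, and $D=D_j$. A member of $\mathcal F_j$ has the form $F(x)f(Lx)$ with $F\in\mathcal F_{j-1}$. Choose a linear map $\sigma:H_j\to V$ with $L\sigma=\mathrm{id}$, and put $\pi=\mathrm{id}+\sigma L$. Then $L\pi=0$ and $\pi$ is the identity on $K$, so the image of $\pi$ is exactly $K$.

For each fixed value of $D$ we have $\sigma LD\in V$, so $Y+\sigma LD$ is distributed as $Y$. This proves~\eqref{eq:key}, and hence
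\begin{equation}\label{eq:pseudo}
\E\big[F(Y_j)f(LY_j)\big]=\E_Y\Big[f(LY)\E_DF(Y+\pi D)\Big].
\end{equation}
Now let $M(x)=\E_{u\in K}F(x+u)$. This function depends only on $Lx$, and both $LY$ and $LU$ are uniform on $H_j$. Therefore
\begin{equation}\label{eq:true}
\E\big[F(U)f(LU)\big]=\E\big[f(LU)M(U)\big]=\E_Y\big[f(LY)M(Y)\big].
\end{equation}
Define
\[
R(x)=\E_DF(x+\pi D)-M(x).
\]
Subtracting~\eqref{eq:true} from~\eqref{eq:pseudo} shows that the error is $|\E f(LY)R(Y)|$. Its square is at most $\E R(Y)^2$.

We first compare $\E R(Y)^2$ with $\E R(U)^2$. We can write $R(x)=\sum_a\mu(a)F(x+a)$, where $\mu$ is a difference of two probability distributions. Thus
\[
R(x)^2=\sum_{a,b}\mu(a)\mu(b)\,F(x+a)F(x+b)
\]
is a linear combination of members of $\mathcal F_{j-1}$, with coefficients of total absolute value at most $4$. It follows that $\E R(Y)^2\le\E R(U)^2+4\eps_{j-1}$.

It remains to bound $\E R(U)^2$. For every $\alpha\in\F_2^n$,
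\[
\widehat R(\alpha)=\widehat F(\alpha)\Big(\E_D\chi_\alpha(\pi D)-\E_{u\in K}\chi_\alpha(u)\Big).
\]
If $\alpha\perp K$, both expectations equal $1$. Otherwise the second equals $0$. In that case $\pi^\top\alpha\ne0$, because $\pi$ maps onto $K$, and so the first expectation $\E\chi_{\pi^\top\alpha}(D)$ has absolute value at most $\delta_j$. By Parseval,
\[
\E R(U)^2\le\delta_j^2\,\E F(U)^2\le\delta_j^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{mainlem1}]
Put $\delta_0=\beta^{2^k}$, so that $\delta_{j-1}=\delta_j^2$ for $1\le j\le k$. We claim that $\eps_j\le8\delta_j$. This holds for $j=0$. If it holds for $j-1$, then Lemma~\ref{step1} gives $\eps_j^2\le32\delta_j^2+\delta_j^2\le(8\delta_j)^2$. The case $j=k$ is the lemma.
\end{proof}

\section{Proof of Lemma~\ref{mainlem2}}

Fix $L_1,\ldots,L_k$, $V$, and $D$ as in the lemma, and let $X=V+D$. We may assume $\delta\le1$. For the induction we enlarge the class of tests. A \emph{twisted product on $I\subseteq[k]$} is a function
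\[
F(x)=c\,\chi_\xi(x)\prod_{i\in I}f_i(L_ix),
\qquad c\in[-1,1],\quad\xi\in\F_2^n,\quad f_i:H_i\to[-1,1].
\]
In this section, $\eps_j$ is the supremum of $|\E F(X)-\E F(U)|$ over all twisted products on sets of size $j$. Since $D$ is $\delta$-biased, $\eps_0\le\delta$. We will prove that
\begin{equation}\label{eq:step2}
\eps_j\le3\,\eps_{j-1}^{\,8^{-k}}\qquad(1\le j\le k).
\end{equation}

Fix a set $J$ of size $j-1$ and an index $p\notin J$. Write $L=L_p$, $H=H_p$, and $\eta=\eps_{j-1}$. We must bound the error on a test $F(x)f(Lx)$, where $F$ is a twisted product on $J$ and $f:H\to[-1,1]$. We may assume $\eta\le1$, since the error never exceeds $2$. We may also assume $H\ne\{0\}$, since otherwise the error is at most $\eta$.

Call a twisted product $F$ on $J$ \emph{neutral} if $\E F(U)\chi_\alpha(LU)=0$ for every nonzero $\alpha\in H$. Let $W_J$ be the sum of the row spaces of the maps $L_i$ with $i\in J$. The Fourier transform of $F$ is supported on $\xi+W_J$. By the read-once assumption, the row space of $L$ meets $W_J$ only in $0$. So there is at most one $\gamma\in H$ with $L^\top\gamma\in\xi+W_J$; if there is none, set $\gamma=0$. In either case $F(x)\chi_\gamma(Lx)$ is neutral. In particular, $F$ itself is neutral whenever $\xi=0$.

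For a twisted product $F$ on $J$, define its dual function
\[
g_F(y)=\E[F(X)\mid LX=y].
\]
Let $\cC$ be the convex hull of the functions $g_F$ with $F$ neutral. Its members take values in $[-1,1]$, and it contains every constant in $[-1,1]$.

\begin{proposition}\label{class}
Let $g\in\cC$. Then $\sn{g}\le\eta$. Moreover, there is a random function $g_\omega:H\to[-1,1]$ such that $g=\E_\omega g_\omega$, and such that $\E_\omega\Delta_zg_\omega\in\cC$ for every $z\in H$.
\end{proposition}

\begin{proof}
It suffices to treat $g=g_F$. For a convex combination, the first claim follows from the triangle inequality, and for the second we include the choice of $F$ in $\omega$.

Since $LX$ is uniform, $\widehat g(\alpha)=\E F(X)\chi_\alpha(LX)$. The function inside the expectation is a twisted product on $J$. For $\alpha\ne0$ its mean under $U$ is zero, so $|\widehat g(\alpha)|\le\eta$.

Next, choose a linear map $\sigma:H\to V$ with $L\sigma=\mathrm{id}$, and let $\omega=X+\sigma LX$. Adding $\sigma y$ to $X$, for a fixed $y\in H$, preserves the distribution of $X$, leaves $\omega$ unchanged, and adds $y$ to $LX$. Hence $\omega$ and $LX$ are independent. As $X=\omega+\sigma LX$, we obtain $g=\E_\omega g_\omega$ for $g_\omega(y)=F(\omega+\sigma y)$. Finally,
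\[
\Delta_zg_\omega(y)=(\Delta_{\sigma z}F)(\omega+\sigma y).
\]
The derivative of a character is a constant, so $\Delta_{\sigma z}F$ is a twisted product on $J$ with $\xi=0$. It is therefore neutral, and $\E_\omega\Delta_zg_\omega$ is its dual function.
\end{proof}

The next lemma is a form of the dual--difference interchange~\cite{pp19}. It exchanges one derivative with an average, and it tracks only the nontrivial frequencies.

\begin{lemma}\label{interchange}
Let $\Phi_\nu:H\to[-1,1]$ be a random function. Put $\Phi=\E_\nu\Phi_\nu$ and $\Gamma_z=\E_\nu\Delta_z\Phi_\nu$. Then
\[
\Big(\E_z\sn{\Delta_z\Phi}\Big)^4\le\E_z\sn{\Gamma_z}+\sqrt2\,\sn{\Phi}.
\]
\end{lemma}

\begin{proof}
For each $z$, choose $\psi(z)\ne0$ so that $b(z)=\widehat{\Delta_z\Phi}(\psi(z))$ satisfies $|b(z)|=\sn{\Delta_z\Phi}$. Note that $|b(z)|\le1$, and that
\[
\E_zb(z)^2=\E_{y,\nu}\Phi(y)\E_zb(z)\chi_{\psi(z)}(y)\Phi_\nu(y+z).
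\]
Apply Cauchy--Schwarz in $(y,\nu)$ to get
\[
\Big(\E_z|b(z)|\Big)^4\le\Big(\E_zb(z)^2\Big)^2
\le\E_{z,z'}b(z)b(z')\E_{y,\nu}\chi_{\psi(z)+\psi(z')}(y)\,\Phi_\nu(y+z)\Phi_\nu(y+z').
\]
The inner expectation equals $\pm\widehat{\Gamma_{z+z'}}(\psi(z)+\psi(z'))$. The pairs with $\psi(z)\ne\psi(z')$ therefore contribute at most $\E_z\sn{\Gamma_z}$. For the remaining pairs, fix $z'$ and bound everything except $b(z)$ by $1$. Since $\psi(z')\neq0$, they contribute at most $\max_{\alpha\ne0}\E_z|\widehat{\Delta_z\Phi}(\alpha)|$.

To bound this maximum, expand
\[
\widehat{\Delta_z\Phi}(\alpha)=\sum_\gamma\widehat\Phi(\gamma)\widehat\Phi(\gamma+\alpha)\chi_\gamma(z).
\]
For $\alpha\ne0$, Parseval in $z$ gives
\[
\E_z\widehat{\Delta_z\Phi}(\alpha)^2
=\widehat\Phi(0)^2\widehat\Phi(\alpha)^2+\sum_{\gamma\ne0}\widehat\Phi(\gamma)^2\widehat\Phi(\gamma+\alpha)^2
\le2\sn{\Phi}^2 .\qedhere
\]
\end{proof}

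Because $\cC$ satisfies the closure property in Proposition~\ref{class}, the interchange can be iterated. Each derivative costs only a constant factor in the exponent.

\begin{lemma}\label{lowering}
For every $g\in\cC$ and $t\ge0$, we have $\E_{h\in H^t}\sn{\Delta_hg}\le2\eta^{4^{-t}}$.
\end{lemma}

\begin{proof}
We induct on $t$, for all $g\in\cC$ at once. The case $t=0$ is in Proposition~\ref{class}. For the step from $t$ to $t+1$, write $g=\E_\omega g_\omega$ as in that proposition, and let $G_z=\E_\omega\Delta_zg_\omega\in\cC$.

Fix $h\in H^t$. Let $\nu=(\omega_a)_{a\in\bits^t}$ consist of independent copies of $\omega$, and define
\[
\Phi_\nu(y)=\prod_{a\in\bits^t}g_{\omega_a}(y+a\cdot h).
\]
By independence, $\E_\nu\Phi_\nu=\Delta_hg$ and $\E_\nu\Delta_z\Phi_\nu=\Delta_hG_z$. Apply Lemma~\ref{interchange} and average over $h$. By Jensen's inequality and the induction hypothesis for $g$ and for each $G_z$,
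\[
\Big(\E_{h,z}\sn{\Delta_z\Delta_hg}\Big)^4
\le\E_z\E_h\sn{\Delta_hG_z}+\sqrt2\,\E_h\sn{\Delta_hg}
\le16\eta^{4^{-t}} .\qedhere
\]
\end{proof}

The last ingredient is a generalized von Neumann inequality~\cite{g01}. This is where we use that $V$ covers pairs.

\begin{lemma}\label{control}
For every twisted product $F$ on $J$ and every $\phi:H\to\R$,
\[
|\E F(X)\phi(LX)|\le A_k(\phi)^{2^{-k}} .
\]
\end{lemma}

\begin{proof}
Let $V_i=V\cap\ker L_i$ for $i\ne p$, and let $V_p=V$. Since $V$ covers $(L_i,L)$, we have $L(V_i)=H$ for every $i$. If $v_i\in V_i$ are uniform and independent, then $X+v_1+\cdots+v_k$ is distributed as $X$.

Fix $X=x$, and view $F(x+v_1+\cdots+v_k)$ as a function of $v$. The factor $f_i$ does not depend on $v_i$. The character splits as $\chi_\xi(x)\prod_l\chi_\xi(v_l)$, and each of these factors omits some variable because $k\ge2$. We may therefore apply~\eqref{eq:box} with $\Psi(v)=\phi(Lx+\sum_iLv_i)$. The vectors $Lv_i^0$ and $Lv_i^1$ are uniform and independent in $H$, so the right-hand side of~\eqref{eq:box} equals $A_k(\phi)$. Now average over $x$.
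\end{proof}

\subsection{Proof of Lemma~\ref{mainlem2}}

\begin{proof}
We first prove~\eqref{eq:step2}. Consider the test $F(x)f(Lx)$. Multiplying $F$ by $\chi_\gamma\circ L$ and $f$ by $\chi_\gamma$ does not change the test, so we may assume that $F$ is neutral. Let $\mu=\E F(U)$. Expanding $f$ in the Fourier basis shows that $\E F(U)f(LU)=\mu\E_yf(y)$. Put
\[
\phi=\tfrac12(g_F-\mu)\in\cC .
\]
The error on the test is then
\[
2\,\big|\E_yf(y)\phi(y)\big|\le2\big(\E_y\phi(y)^2\big)^{1/2}.
\]

Applying Lemma~\ref{control} to $F$ and to the constant function $1$ gives
\[
\E_y\phi(y)^2=\tfrac12\E F(X)\phi(LX)-\tfrac{\mu}{2}\E\phi(LX)\le A_k(\phi)^{2^{-k}} .
\]
The mean of $\phi$ is $\frac12(\E F(X)-\E F(U))$, so $A_1(\phi)\le\eta^2$. By~\eqref{eq:gowers} and Lemma~\ref{lowering},
\[
A_k(\phi)\le\eta^2+\sum_{t=0}^{k-2}2\eta^{4^{-t}}\le2k\,\eta^{4^{-(k-2)}} .
\]
Hence the error is at most
\[
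2A_k(\phi)^{2^{-k-1}}\le2\,(2k)^{2^{-k-1}}\,\eta^{2^{-(3k-3)}}\le3\,\eta^{8^{-k}},
\]
which proves~\eqref{eq:step2}.

Since $\eps_0\le\delta$ and $3\cdot4^{8^{-k}}\le4$, induction gives $\eps_j\le4\delta^{8^{-jk}}$. Taking $j=k$ gives $\eps_k\le4\delta^{2^{-3k^2}}$, as required.
\end{proof}

\end{document}
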